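\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Bb}{\mathbf{b}}
\newcommand{\Bs}{\mathbf{s}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\OPT}{\mathit{OPT}}

\begin{document}

\title{The Best of Both Worlds, One Edge at a Time:\\ A Short Proof for Matching Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\citet{BCGZ18} gave a mechanism for two-sided matching markets that is ex-post individually rational, Bayesian incentive compatible and ex-post weakly budget balanced, obtains in expectation a quarter of the \emph{second-best} gains from trade, and approaches full efficiency ex post as the market grows.

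We give a short proof of their theorem, with the \emph{first-best} in place of the second-best. Fix an edge and the reports of all agents outside it. The edge then belongs to the efficient matching exactly when its buyer passes one fixed threshold, its seller passes another, and the value is at least the cost. Each edge is therefore a bilateral-trade problem with independent types, and both truthfulness and the ex-ante guarantee can be checked there. The proof uses no virtual values and no alternating paths. The only result that it takes as given is linear-programming duality for bipartite matching.
\end{abstract}

\section{Introduction}

In a matching market, sellers who own one item each meet buyers who want one item each, and a bipartite graph specifies who may trade with whom. Values and costs are private. The designer would like large \emph{gains from trade} (GFT) from a mechanism that is individually rational (IR), Bayesian incentive compatible (BIC) and runs no deficit. By \citet{MS83}, these requirements rule out the maximum, or \emph{first-best}, GFT already on a single edge. The most that they allow in expectation is called the \emph{second-best}. Two kinds of approximation have been studied in response.

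\paragraph{Ex-Ante Guarantees}
\citet{BCWZ17} obtain half of the second-best in expectation. On a single edge, their mechanism lets a random one of the two agents make a take-it-or-leave-it offer. In larger markets it maximizes one of two virtual welfares, chosen at random.

\paragraph{Ex-Post Guarantees}
When all pairs may trade, the Trade Reduction mechanism of \citet{McAfee92} gives up at most the least valuable of the $q$ efficient trades. It thus keeps a $1-1/q$ fraction of the first-best on every profile, which promises nothing when $q=1$.

\paragraph{The Best of Both Worlds}
\citet{BCGZ18} (henceforth BCGZ) obtain both kinds of guarantee with one \emph{Hybrid Mechanism}. It runs a version of Trade Reduction when the efficient matching contains many interchangeable agents, and otherwise has a random endpoint of each edge of that matching make a constrained offer.

Their ex-ante analysis compares this mechanism with that of \citet{BCWZ17}, whose guarantee rests on duality and ironed virtual values. The comparison splits the union of the efficient matching and a virtual-welfare-maximizing matching into cycles, even paths and odd paths, and treats each with its own argument. A separate case analysis, based on VCG payments and a theorem of \citet{GS99}, gives truthfulness.

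\subsection{Our Results}

We prove the main theorem of BCGZ (their Theorems~1.2 and~6.5) directly, and against a stronger benchmark. The mechanism is theirs, up to a correction for ties at atoms of the distributions (Appendix~\ref{app:same}). A \emph{class} consists of all buyers, or all sellers, with a given set of neighbors.

\begin{theorem}[See Theorem~\ref{thm:main} and Corollary~\ref{cor:forms}]
In every matching market, the Hybrid Mechanism is ex-post IR, BIC and ex-post weakly budget balanced. Moreover:
\begin{itemize}
\item In expectation it obtains at least $1/4$ of the first-best GFT, and hence of the second-best GFT.
\item Suppose that every agent has neighbors in at most $d$ classes, and that the efficient matching covers at least $q$ agents of each class that it meets. If $1-d/q\ge1/2$, then the mechanism obtains at least a $1-d/q$ fraction of the realized first-best GFT.
\end{itemize}
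\end{theorem}

The proof rests on the following observation (Lemma~\ref{lem:edge}). Fix an edge and the reports of everyone else. If the edge can be in the efficient matching at all, then it is there exactly when the value $b$ and the cost $s$ of its endpoints satisfy
\[
b\in I,\qquad s\in J,\qquad b\ge s,
\]
for two fixed intervals $I$ and $J$. The efficient matching is the same throughout this region. Conditioning on the first two requirements keeps $b$ and $s$ independent, and the third is the efficient rule for bilateral trade. So the guarantees of the bilateral offering mechanism apply to each edge, and we add them up. One vector of market-clearing prices (Lemma~\ref{lem:prices}) shows that the offers are well defined and gives the properties of Trade Reduction.

\subsection{Additional Related Work}

\citet{DMSW22} first proved that a random offerer obtains a constant fraction of the first-best in bilateral trade. The constant was improved by \citet{Fei22}, \citet{Jo26} and \citet{BWZ26}. Our bilateral ingredient, Lemma~\ref{lem:hw}, and its proof are due to \citet{HW25}. We reproduce the argument in full.

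\citet{BRTW26} proved that the mechanism of \citet{BCWZ17} obtains $1/3.15$ of the first-best in matching markets, even under downward-closed constraints, and \citet{BWZ26} raised this to $1/\mathrm{e}$. \citet{BLWZ26} and \citet{LQW26} bound the second-best in the same setting. These results do not give the theorem above: BCGZ show that the mechanism of \citet{BCWZ17} is not asymptotically efficient.

The idea of splitting the first-best by edges and fixing the other reports appears in all four of these papers. Under downward-closed constraints, the region in which an edge is selected is only known to be monotone, and they handle it with cap-monotone bilateral rules or with two-dimensional inequalities. We use the simpler shape that the region has when every matching is feasible. This has two close precedents. BCGZ observe that their offer constraints do not depend on the reports of the two endpoints, and that a matched agent cannot change the efficient matching while staying in it. \citet{BRTW26} note that on the complete bipartite graph, Trade Reduction and the bilateral bound combine to approximate the first-best.

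\section{Preliminaries}

\subsection{Model and Definitions}

\paragraph{Agents and Utilities}
A market is a finite bipartite graph with buyers $B$, sellers $S$ and edges $E\subseteq B\times S$. Buyer $i$ has a value $b_i\sim D^B_i$ and seller $j$ has a cost $s_j\sim D^S_j$. These types are independent, and types and reports lie in $[0,\infty)$. The distributions may have atoms. Utilities are quasi-linear and agents are risk neutral. Trade takes place along a matching $N$, whose GFT, or \emph{weight}, is $w(N)=\sum_{(i,j)\in N}(b_i-s_j)$. We write $x^+=\max\{x,0\}$.

\paragraph{Mechanisms}
A mechanism maps a profile of reports $(\Bb,\Bs)$, possibly at random, to a matching and payments. It is \emph{BIC} if truthful reporting maximizes the expected utility of every type of every agent when the others are truthful. It is \emph{ex-post IR} if a truthful agent never has negative utility. It is \emph{ex-post (direct trade) weakly budget balanced} if agents who do not trade make no transfers, and in every trade the buyer pays at least what the seller receives.

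A buyer \emph{faces a posted price} $\pi$ if $\pi$ does not depend on her report, she trades when she reports more than $\pi$ and not when she reports less, and she pays $\pi$ if she trades and nothing otherwise. Truthful reporting is then optimal for her. The same goes for sellers, with the inequalities reversed.

\paragraph{Benchmarks}
Fix a total order on matchings that does not depend on the reports and ranks every matching above its proper subsets. The lexicographic order used by BCGZ is one such order. A matching \emph{beats} another if it has larger weight, or equal weight and higher rank. The \emph{first-best} matching $M=M(\Bb,\Bs)$ is the one that beats all others, and $\OPT=\OPT(\Bb,\Bs)$ is its weight. The \emph{second-best} is the highest expected GFT of a mechanism that is BIC, interim IR and has no expected deficit. We use only that it is at most $\E[\OPT]$.

\paragraph{Classes}
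Two buyers, or two sellers, are in the same \emph{class} if they have the same neighbors. Given a matching $N$, let $q_t$ be the number of agents of class $t$ that $N$ covers, and let $d_t$ be the number of classes that $N$ joins to class $t$. Set
\[
\alpha(N)=\min\{1-d_t/q_t \mid q_t>0\},\qquad \alpha(\emptyset)=1,\qquad \alpha(\Bb,\Bs)=\alpha\bigl(M(\Bb,\Bs)\bigr).
\]

\subsection{Duality for Bipartite Matching}

\begin{theorem}[\citealp{Egervary31}; see \citealp{Schrijver03}, Chapter~17]\label{thm:dual}
In a finite bipartite graph with real edge weights $w_{ij}$, there are numbers $u_a\ge0$, one for each vertex $a$, such that $u_i+u_j\ge w_{ij}$ on every edge and $\sum_a u_a$ equals the maximum weight of a matching.
\end{theorem}

\subsection{The Bilateral-Trade Inequality of Hartline and Wang}

For an independent value $b\ge0$ and cost $s\ge0$, the expected profits from optimal offers by the seller and by the buyer are
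\[
\Pi_S=\E_s\Bigl[\sup_p\,(p-s)\Pr\nolimits_b[b\ge p]\Bigr],\qquad
\Pi_B=\E_b\Bigl[\sup_p\,(b-p)\Pr\nolimits_s[s\le p]\Bigr].
\]
Both suprema are nonnegative, since an agent can offer her own type.

\begin{lemma}[\citealp{HW25}]\label{lem:hw}
$\Pi_S+\Pi_B\ge\frac12\,\E[(b-s)^+]$.
\end{lemma}

\begin{proof}
For $x\in(0,1)$ let $c(x)=\min\{p\mid\Pr[s\le p]\ge x\}$. Then $c$ is nondecreasing, $c(x)$ is distributed as $s$ when $x$ is uniform, and $c(x)\le p$ if and only if $x\le\Pr[s\le p]$.

Fix $b$. Let $y=\Pr_s[s\le b]$ and $g(b)=\E_s[(b-s)^+]=\int_0^y(b-c(x))\,dx$. Subtracting $g(b)/2=\int_0^{y/2}(b-c(2x))\,dx$ gives
\[
\frac{g(b)}2=\int_{y/2}^{y}\bigl(b-c(x)\bigr)\,dx+\int_0^{y/2}\bigl(c(2x)-c(x)\bigr)\,dx.
\]
The first integral is zero if $y=0$. Otherwise it is at most $\frac y2\,(b-c(y/2))$, and the buyer earns at least this much by offering $c(y/2)$. So its expectation over $b$ is at most $\Pi_B$. The expectation of the second integral is
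\[
\int_0^{1/2}\bigl(c(2x)-c(x)\bigr)\Pr[b\ge c(2x)]\,dx .
\]
The integrand is what a seller with cost $c(x)$ earns by offering $c(2x)$, so this is at most $\Pi_S$.
\end{proof}

\section{The Randomized-Offerer Mechanism with Entry Conditions}\label{sec:ro}

Consider one buyer and one seller with independent types. \emph{Entry conditions} are two nonempty sets $I,J\subseteq[0,\infty)$, with $I$ upward closed and $J$ downward closed, such that $\bar b=\inf I$ and $\bar s=\sup J$ satisfy $\bar b\le\bar s\le\infty$. Let
\[
A(p)=\Pr[b\in I,\ b\ge p],\qquad C(p)=\Pr[s\in J,\ s\le p].
\]

\begin{definition}[SO, BO and RO Mechanisms]\label{def:ro}
Nothing happens unless the reports satisfy $b\in I$ and $s\in J$. If they do:
\begin{itemize}
\item In the \emph{Seller-Offering} (SO) mechanism, the offer $r$ is the lowest maximizer of $(p-s)A(p)$ subject to $\max\{s,\bar b\}\le p\le\bar s$. The agents trade, at price $r$, if and only if $b\ge r$.
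\item In the \emph{Buyer-Offering} (BO) mechanism, the offer $r$ is the highest maximizer of $(b-p)C(p)$ subject to $\bar b\le p\le\min\{b,\bar s\}$. The agents trade, at price $r$, if and only if $s\le r$.
\end{itemize}
The \emph{Randomized-Offerer} mechanism $\mathrm{RO}(I,J)$ chooses between the two by a fair coin.\footnote{Both price ranges are nonempty and closed, and the objectives are upper semicontinuous on them. So the offers exist, except possibly in SO when $\bar s=\infty$. There we assume that the maximum is attained, as the definition of BCGZ also requires. This is automatic if the value has finite mean.}
\end{definition}

A price below $s$ earns the seller at most zero, and raising a price from below $\bar b$ to $\bar b$ does not change $A$. Her offer $r$ therefore satisfies
\begin{equation}\label{eq:offer}
(r-s)A(r)\ \ge\ \max\{0,\,(p-s)A(p)\}\qquad\text{for every }p\le\bar s.
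\end{equation}
Symmetrically, the buyer's offer is optimal among all $p\ge\bar b$.

\begin{lemma}\label{lem:ro}
The mechanism $\mathrm{RO}(I,J)$ has the following properties.
\begin{enumerate}
\item It trades only if $b\in I$, $s\in J$ and $b\ge s$, and then at a price in $[s,b]$.
\item It is BIC for each outcome of the coin.
\item Its expected GFT is at least $\frac14\,\E\bigl[(b-s)^+\,\ind\{b\in I,\ s\in J\}\bigr]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part~1 holds by definition. In the other parts we treat SO, as BO is symmetric.

For Part~2, the buyer either cannot trade or faces the posted price $r$, since every report above $r\ge\bar b$ lies in $I$. A seller with true cost $s$ gets, from any report, an expected utility of either $0$ or $(p-s)A(p)$ for some $p\le\bar s$. If $s\in J$, then the truth is optimal by~\eqref{eq:offer}. If $s\notin J$, then $s\ge\bar s$, so none of these utilities is positive, and the truth gives $0$.

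For Part~3, we may assume that the event $\{b\in I,\ s\in J\}$ has positive probability, and we condition on it. The types remain independent, and $\Pr[b\ge p]$ is now proportional to $A(p)$. For a seller with cost $s$ and offer $r\ge s$, and for every price $p$,
\[
(p-s)\Pr[b\ge p]\ \le\ \E_b\bigl[(b-s)\,\ind\{b\ge r\}\bigr].
\]
Indeed, for $p\ge r$ we have $(p-s)\ind\{b\ge p\}\le(b-s)\ind\{b\ge r\}$ for every $b$. For $p<r$, the left side is at most its value at $p=r$, by~\eqref{eq:offer}. Hence SO has expected GFT at least $\Pi_S$, and likewise BO at least $\Pi_B$, both computed for the conditioned types. Lemma~\ref{lem:hw} completes the proof.
\end{proof}

\section{The First-Best Matching Seen from One Edge}\label{sec:edge}

The first lemma of this section finds entry conditions inside a matching market.

\begin{lemma}\label{lem:edge}
Fix an edge $e=(i,j)$ and the reports of all agents other than $i$ and $j$. Write $M(b,s)$ for the first-best when $i$ reports $b$ and $j$ reports $s$. Suppose that for some pair of reports the first-best is a matching $N$ that contains $e$. Let
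\begin{align*}
I&=\{b\ge0\mid N\text{ beats every matching that covers $j$ but not $i$}\},\\
J&=\{s\ge0\mid N\text{ beats every matching that covers $i$ but not $j$}\}.
\end{align*}
Then $I$ is upward closed and does not depend on $s$, and $J$ is downward closed and does not depend on $b$. For all $b,s\ge0$,
\[
e\in M(b,s)\iff M(b,s)=N\iff b\in I,\ s\in J\text{ and }b\ge s.
\]
\end{lemma}

\begin{proof}
Compare $N$ with another matching $N'$.
\begin{itemize}
\item If $N'$ covers both $i$ and $j$, then $w(N)-w(N')$ does not depend on $(b,s)$. So $N$ beats $N'$ at all reports. This gives the first equivalence.
\item If $N'$ covers $j$ but not $i$, then $w(N)-w(N')$ is a constant plus $b$. If it covers $i$ but not $j$, then the difference is a constant minus $s$. This gives the claims about $I$ and $J$.
\item If $N'$ covers neither and $b\ge s$, then $N'$ is beaten by $N'\cup\{e\}$, which either equals $N$ or is beaten by $N$, by the first case.
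\end{itemize}
Thus $N$ beats all other matchings when $b\in I$, $s\in J$ and $b\ge s$. Conversely, if $N$ beats all others, then $b\in I$ and $s\in J$ by definition, and $b\ge s$ because $N$ beats $N\setminus\{e\}$.
\end{proof}

For $e\in M(\Bb,\Bs)$ we denote these two sets by $I_e$ and $J_e$, and put $\bar b_e=\inf I_e$ and $\bar s_e=\sup J_e$. They are determined by the reports of the agents outside $e$. The second lemma places the market-clearing prices of \citet{SS71} between these thresholds.

\begin{lemma}\label{lem:prices}
Fix a profile with first-best $M$. There are prices $p_t$, one for each class that $M$ meets, such that for every edge $e=(i,j)\in M$ joining classes $t$ and $t'$,
\[
\max\{s_j,\bar b_e\}\ \le\ p_t=p_{t'}\ \le\ \min\{b_i,\bar s_e\}.
\]
\end{lemma}

\begin{proof}
Take $u$ from Theorem~\ref{thm:dual} for the weights $b_i-s_j$. Give buyer $i$ the price $p_i=b_i-u_i\le b_i$ and seller $j$ the price $p_j=s_j+u_j\ge s_j$. Then $p_i\le p_j$ on every edge, and equality holds on $M$ because $\sum_a u_a=w(M)$. If $(i,j),(i',j')\in M$, and either $i,i'$ or $j,j'$ are in the same class, then $(i,j')$ and $(i',j)$ are edges too, so
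\[
p_i\le p_{j'}=p_{i'}\le p_j=p_i.
\]
Hence the matched agents of a class $t$ share one price $p_t$.

It remains to compare the prices with $\bar b_e$ and $\bar s_e$. A matching that misses $i$ has weight at most $\sum_{a\ne i}u_a=w(M)-u_i$. If $i$ changes her report to any $b>p_i=b_i-u_i$, then $M$ is strictly heavier than all such matchings, so $b\in I_e$. Thus $\bar b_e\le p_i$. In the same way $J_e$ contains every report below $p_j$, so $\bar s_e\ge p_j$.
\end{proof}

\section{Main Result for Matching Markets}\label{sec:main}

\subsection{The Trade Reduction, Offering and Hybrid Mechanisms}

We now recall the three mechanisms of BCGZ. Each starts by computing $M=M(\Bb,\Bs)$. Agents outside $M$ never trade, and agents who do not trade make no transfers.

\begin{definition}[Trade Reduction Mechanism]
Among the $q_t$ matched agents of each class $t$, remove the $d_t$ with the lowest values (for buyers) or the highest costs (for sellers), breaking ties by a fixed order. The remaining matched agents trade. A buyer pays the highest removed value in her class, and a seller receives the lowest removed cost in hers.
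\end{definition}

To pair up the traders, delete from $M$ one edge for each pair of classes that it joins. This leaves $q_t-d_t$ agents of each class $t$, and we may replace them by the traders of that class, who have the same neighbors. Every trade is then between two classes that $M$ joins.

\begin{definition}[Offering Mechanism]
On each edge $e=(i,j)\in M$, run $\mathrm{RO}(I_e,J_e)$ with the distributions $D^B_i$ and $D^S_j$.
\end{definition}

This is well defined, since $b_i\in I_e$ and $s_j\in J_e$ by Lemma~\ref{lem:edge}, and $\bar b_e\le\bar s_e$ by Lemma~\ref{lem:prices}.

\begin{definition}[Hybrid Mechanism]
Run Trade Reduction if $\alpha(\Bb,\Bs)\ge1/2$, and run the Offering Mechanism otherwise.
\end{definition}

\begin{theorem}\label{thm:main}
The Hybrid Mechanism is ex-post IR, BIC for each outcome of its coins,\footnote{As BCGZ remark, other payments make the same allocation ex-post incentive compatible, with budget balance holding only in expectation. See Appendix~\ref{app:expost}.} and ex-post (direct trade) weakly budget balanced. Moreover:
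\begin{itemize}
\item Its expected GFT is at least $\frac14\E[\OPT]$, and hence at least $1/4$ of the second-best.
\item On every profile with $\alpha(\Bb,\Bs)\ge1/2$, its GFT is at least $\alpha(\Bb,\Bs)\cdot\OPT(\Bb,\Bs)$.
\end{itemize}
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:main}}

\paragraph{Ex-post IR}
In the Offering Mechanism this is Lemma~\ref{lem:ro}(1). In Trade Reduction, a trading buyer reports at least every removed value in her class, and a trading seller at most every removed cost in hers.

\paragraph{Ex-post (direct trade) weak budget balance}
In the Offering Mechanism, each buyer pays her seller directly. In Trade Reduction, consider a trade between a buyer of class $t$ and a seller of class $t'$, and take the prices of Lemma~\ref{lem:prices}. The buyer pays the value of a matched buyer of class $t$, which is at least $p_t$. The seller likewise receives at most $p_{t'}$. Since $M$ joins the two classes, $p_t=p_{t'}$.

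\paragraph{Bayesian IC}
Let an agent's \emph{utility from an edge} $e$ incident to her be her utility times $\ind\{e\in M\}$. Her utility is the sum of these terms. So fix $e=(i,j)$, the coins, and the reports of all other agents. By independence, it suffices to show that the truth maximizes each endpoint's utility from $e$, in expectation over the type of the other endpoint.

If no reports of $i$ and $j$ put $e$ in $M$, then these utilities are zero. Otherwise take $N,I,J$ from Lemma~\ref{lem:edge}. Whenever $e\in M$ we have $M=N$, so there are two cases.
\begin{itemize}
\item Suppose that $\alpha(N)<1/2$. At every pair of reports, the utilities from $e$ equal the utilities in $\mathrm{RO}(I,J)$. This holds by definition when $e\in M$, and otherwise both are zero, by Lemmas~\ref{lem:edge} and~\ref{lem:ro}(1). Now apply Lemma~\ref{lem:ro}(2).

\item Suppose that $\alpha(N)\ge1/2$. We treat buyer $i$, of class $t$, as the seller is symmetric. Fix also the seller's report $s$. We may assume that some report of $i$ puts $e$ in $M$, so $s\in J$. Let $\pi$ be the $(q_t-d_t)$-th highest report among the other buyers of class $t$ in $N$. It exists because $1\le q_t-d_t\le q_t-1$. Lemma~\ref{lem:prices}, applied at a report of $i$ that puts $e$ in $M$, gives $\pi\ge p_t\ge\max\{s,\inf I\}$. By Lemma~\ref{lem:edge}, every report above $\pi$ therefore puts $e$ in $M$. Whenever $e\in M$, buyer $i$ trades if she reports more than $\pi$, is removed if she reports less, and pays $\pi$ if she trades. So her utility from $e$ is that of facing the posted price $\pi$.
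\end{itemize}

\paragraph{Ex-post efficiency guarantee}
Take the prices of Lemma~\ref{lem:prices}. Define the \emph{surplus} of a matched agent of class $t$ to be $b_i-p_t$ for a buyer $i$ and $p_t-s_j$ for a seller $j$. Surpluses are nonnegative. The prices cancel along each edge of $M$ and along each trade of Trade Reduction. Hence $\OPT$ is the total surplus of the matched agents, and the GFT of Trade Reduction is the total surplus of the traders. Each class keeps the $q_t-d_t$ largest of its $q_t$ surpluses, and thus at least a fraction $1-d_t/q_t\ge\alpha(\Bb,\Bs)$ of their sum.

\paragraph{Ex-ante efficiency guarantee}
For $e=(i,j)\in E$ let $X_e=(b_i-s_j)\ind\{e\in M\}$, so that $\OPT=\sum_eX_e$. Let $Y_e$ be $X_e/2$ when Trade Reduction is run, and the GFT realized on $e$ when the Offering Mechanism is run. By the ex-post guarantee, the GFT of the Hybrid Mechanism is always at least $\sum_eY_e$. It thus suffices to show that $\E[Y_e]\ge\frac14\E[X_e]$ conditionally on the types of the agents outside $e$.

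If $e$ is never in $M$, then both sides are zero. Otherwise take $N,I,J$ as above. If $\alpha(N)\ge1/2$, then $Y_e=X_e/2$ for all $(b_i,s_j)$. If $\alpha(N)<1/2$, then $Y_e$ is the GFT of $\mathrm{RO}(I,J)$, while Lemma~\ref{lem:edge} gives
\[
X_e=(b_i-s_j)^+\,\ind\{b_i\in I,\ s_j\in J\}.
\]
The required inequality is then Lemma~\ref{lem:ro}(3). \qed

\subsection{Consequences}

The other forms of the ex-post guarantee in BCGZ follow at once. Let $d$ be the largest number of classes in which an agent has neighbors. For $M\ne\emptyset$, let $q$ be the smallest positive $q_t$, and let $m$ be the smallest positive number of edges of $M$ between two classes.

\begin{corollary}\label{cor:forms}
Let $\gamma$ be $1-d/q$ or $1-1/m$. On every profile with $\gamma\ge1/2$, the Hybrid Mechanism has GFT at least $\gamma\cdot\OPT$. On the complete bipartite graph, its GFT is at least $(1-1/q)\cdot\OPT$ for every $q\ge1$.
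\end{corollary}

\begin{proof}
If $q_t>0$, then $d_t\le d$, $q_t\ge q$ and $q_t\ge m\,d_t$. Hence $\alpha(\Bb,\Bs)\ge\gamma$. On the complete bipartite graph $d=1$, and for $q=1$ the claim only says that the GFT is nonnegative.
\end{proof}

The constant $1/4$ comes only from Lemma~\ref{lem:hw}. For independent nonnegative $b$ and $s$ with finite means, the single-edge case of the profit bound of \citet[Section~1.2]{BWZ26} is $\Pi_S+\Pi_B\ge\frac2{\mathrm e}\,\E[(b-s)^+]$. Using it in place of Lemma~\ref{lem:hw}, and noting that $1/\mathrm{e}\le1/2$, the same proof gives the following.

\begin{corollary}
If all distributions have finite means, then the expected GFT of the Hybrid Mechanism is at least $\frac1{\mathrm e}\,\E[\OPT]$.
\end{corollary}

\section{Conclusion}

Once the other reports are fixed, the two endpoints of an edge face either posted prices or a single bilateral offering mechanism, and they cannot affect which. This explains both why the Hybrid Mechanism is truthful and why it inherits the bilateral approximation of the first-best. Both lemmas of Section~\ref{sec:edge} use the fact that every matching of the graph is feasible, so the argument does not extend as it stands to general downward-closed constraints.

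\begin{thebibliography}{17}

\bibitem[Babaioff et~al.(2018)]{BCGZ18}
Moshe Babaioff, Yang Cai, Yannai~A. Gonczarowski, and Mingfei Zhao.
\newblock The best of both worlds: Asymptotically efficient mechanisms with a guarantee on the expected gains-from-trade.
\newblock In \emph{Proceedings of the 19th ACM Conference on Economics and Computation (EC)}, 2018. Theorem numbers refer to arXiv:1802.08023.

\bibitem[Babaioff et~al.(2026)]{BRTW26}
Moshe Babaioff, Aviad Rubinstein, Xizhi Tan, and Kangning Wang.
\newblock Approximating gains-from-trade in matching markets.
\newblock arXiv:2604.00129, 2026.

\bibitem[Bei et~al.(2026a)]{BLWZ26}
Xiaohui Bei, Bo~Li, Wenhao Wu, and Shengwei Zhou.
\newblock Second-best gains from trade in matching markets.
\newblock arXiv:2609.18724, 2026.

\bibitem[Bei et~al.(2026b)]{BWZ26}
Xiaohui Bei, Wenhao Wu, and Shengwei Zhou.
\newblock The power of simple mechanisms: A tight $e$-approximation for gains from trade in matching markets.
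\newblock arXiv:2609.37997, 2026.

\bibitem[Brustle et~al.(2017)]{BCWZ17}
Johannes Brustle, Yang Cai, Fa~Wu, and Mingfei Zhao.
\newblock Approximating gains from trade in two-sided markets via simple mechanisms.
\newblock In \emph{Proceedings of the 18th ACM Conference on Economics and Computation (EC)}, pages 589--590, 2017.

\bibitem[Deng et~al.(2022)]{DMSW22}
Yuan Deng, Jieming Mao, Balasubramanian Sivan, and Kangning Wang.
\newblock Approximately efficient bilateral trade.
\newblock In \emph{Proceedings of the 54th ACM Symposium on Theory of Computing (STOC)}, 2022.

\bibitem[Egerv\'ary(1931)]{Egervary31}
Jen\H{o} Egerv\'ary.
\newblock On combinatorial properties of matrices (in Hungarian).
\newblock \emph{Matematikai \'es Fizikai Lapok}, 38:16--28, 1931.

\bibitem[Fei(2022)]{Fei22}
Yumou Fei.
\newblock Improved approximation to first-best gains-from-trade.
\newblock In \emph{Proceedings of the 18th Conference on Web and Internet Economics (WINE)}, 2022.

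\bibitem[Gul and Stacchetti(1999)]{GS99}
Faruk Gul and Ennio Stacchetti.
\newblock Walrasian equilibrium with gross substitutes.
\newblock \emph{Journal of Economic Theory}, 87(1):95--124, 1999.

\bibitem[Hartline and Wang(2025)]{HW25}
Jason Hartline and Kangning Wang.
\newblock A geometric analysis of gains from trade.
\newblock arXiv:2508.06469, 2025.

\bibitem[Jo(2026)]{Jo26}
Sunghyeon Jo.
\newblock Tighter bounds for the random-offerer mechanism in bilateral trade.
\newblock arXiv:2607.13959, 2026.

\bibitem[Liu et~al.(2026)]{LQW26}
Zhengyang Liu, Ying Qin, and Zihe Wang.
\newblock From bilateral trade to matching markets: Sharp gains from trade.
\newblock arXiv:2609.30702, 2026.

\bibitem[McAfee(1992)]{McAfee92}
R.~Preston McAfee.
\newblock A dominant strategy double auction.
\newblock \emph{Journal of Economic Theory}, 56(2):434--450, 1992.

\bibitem[Myerson(1981)]{Myerson81}
Roger~B. Myerson.
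\newblock Optimal auction design.
\newblock \emph{Mathematics of Operations Research}, 6(1):58--73, 1981.

\bibitem[Myerson and Satterthwaite(1983)]{MS83}
Roger~B. Myerson and Mark~A. Satterthwaite.
\newblock Efficient mechanisms for bilateral trading.
\newblock \emph{Journal of Economic Theory}, 29(2):265--281, 1983.

\bibitem[Schrijver(2003)]{Schrijver03}
Alexander Schrijver.
\newblock \emph{Combinatorial Optimization: Polyhedra and Efficiency}.
\newblock Springer, 2003.

\bibitem[Shapley and Shubik(1971)]{SS71}
Lloyd~S. Shapley and Martin Shubik.
\newblock The assignment game I: The core.
\newblock \emph{International Journal of Game Theory}, 1:111--130, 1971.

\end{thebibliography}

\appendix

\section{Agreement with the Definitions of BCGZ}\label{app:same}

The proof of Theorem~\ref{thm:main} uses neither appendix. Here we check that the Offering Mechanism of Section~\ref{sec:main} is that of BCGZ, apart from the treatment of atoms.

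\paragraph{The offer constraints}
For $e=(i,j)\in M$, BCGZ take $\bar s$ to be the threshold above which $i$ is matched in the market without $j$ (or $\infty$ if there is none). They take $\bar b$ to be the threshold below which $j$ is matched in the market without $i$ (or $0$ if there is none).

Let $W_0$, $W_i+b$ and $W_j-s$ be the maximum weights of the matchings that cover neither endpoint, only $i$, and only $j$, with $\max\emptyset=-\infty$. Their thresholds are then $\bar s=W_0-W_i$ and $\bar b=(W_j-W_0)^+$. The matching $N$ of Lemma~\ref{lem:edge} is a heaviest matching containing $e$, so $w(N)=W_0+b-s$. Comparing this with $W_i+b$ and with $W_j-s$ gives $\sup J_e=\bar s$ and $\inf I_e=\bar b$.

\paragraph{The price ranges}
BCGZ let the seller optimize over all $p\le\bar s$. If $A(s)>0$, then every price below $\max\{s,\bar b\}$ is strictly suboptimal, so our narrower range gives the same offer. If $A(s)=0$, then $e\in M$ has probability zero given $s$ and the other reports. The buyer's side is symmetric.

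\paragraph{Atoms}
BCGZ compute offers against the distributions conditioned on $b\ge\bar b$ and on $s\le\bar s$, whereas we condition on $b\in I_e$ and on $s\in J_e$. These differ only if a distribution has an atom at the threshold and that type loses the tie.

In that case the change is needed. Let one seller, with cost $0.1$ or $0.95$, be adjacent to two buyers. Buyer~1 has value $1$ and wins ties. Buyer~2 has value $1$ with probability $0.9$ and value $2$ otherwise. Buyer~2 is matched only when her value is $2$, yet conditioning on $b_2\ge\bar b=1$ leaves her prior unchanged. Against that prior, the low-cost seller offers her $1$ and the high-cost seller offers her $2$. In every other event both types sell at price $1$. So the low-cost seller would gain by reporting $0.95$. Conditioning on $I_e=(1,\infty)$ makes both types offer $2$.

\section{The Ex-Post Incentive Compatible Variant}\label{app:expost}

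The seller's offer in Definition~\ref{def:ro} is nondecreasing in her cost. Otherwise some costs $s<s'$ would have offers $r>r'$, both admissible for both costs, with
\[
(r-s)A(r)>(r'-s)A(r')\qquad\text{and}\qquad(r'-s')A(r')\ge(r-s')A(r).
\]
Adding these gives $A(r)>A(r')$, which is impossible. Symmetrically, the buyer's offer is nondecreasing in her value.

Now fix the coins, and let a trading buyer raise her report or a trading seller lower hers. By Lemma~\ref{lem:edge}, this changes neither $M$ nor the entry conditions of her edge, so she still trades. The allocation is thus monotone, and critical-value payments make it ex-post IR and truthful for all reports of the others.

Assume finite means, so that expected payments are finite. In two BIC mechanisms with the same allocation, an agent's interim utilities differ by a constant that does not depend on her type \citep{Myerson81}. Here the constant is zero. Indeed, under both payment rules a buyer with value $0$ has utility $0$, and a seller with cost $s$ has interim utility between $0$ and $\E[(\max_ib_i-s)^+]$, which tends to $0$ as $s\to\infty$. So expected payments are the same as in the Hybrid Mechanism, and the variant has no expected deficit.

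\end{document}
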